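\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\operatorname{L}}
\newcommand{\pt}{\widehat{\otimes}_\pi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Preduals of spaces of Lipschitz maps]{The unique predual problem\\ for vector-valued Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz map; Lipschitz-free space; strongly unique predual; Gromov product; strongly exposed point; cut point}
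\subjclass[2020]{Primary 46B04; Secondary 46B10, 46B28, 46E40, 54E50}

\begin{abstract}
We solve the vector-valued version of Weaver's unique predual problem. We first show that if a complete metric space $M$ has no metric cut points, then every isometric predual of $\Lip(M,V)$ comes from a predual of the Banach space $V$. Next, we prove that strong uniqueness of the predual passes from $V$ to $\Lip(M,V)$, for all $V$, exactly when the cut points between any two points of $M$ form a set of length zero. No condition on $M$ is needed when $V$ is separable. Finally, we show that $V$ must be a dual space whenever $\Lip(M,V)$ is one, unless $M$ is an $\R$-tree, and that this fails for every $\R$-tree. In particular, there is a Banach space $V$ which is not isometric to a dual space although $\Lin(L_1,V)$ is, and the class of strongly unique preduals is not stable under projective tensor products.
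\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces below are real, and all metric spaces are complete and have at least two points. We write $B_X$ for the closed unit ball of a Banach space $X$, $\Lin(X,V)$ for the space of bounded linear operators from $X$ to $V$, and $\equiv$ for isometric isomorphism. Lebesgue measure is denoted by $|\cdot|$, and $L_1$ and $L_1(Z)$ are taken over $[0,1]$. Balls $B(x,r)$ in a metric space are open.

A \emph{predual} of $X$ is a closed subspace $Y$ of $X^*$ for which the canonical map $X\to Y^*$ is a surjective isometry, and $X$ is a \emph{dual space} if it has one. When there is exactly one such $Y$, we say that $X$ has a \emph{strongly unique predual} and that $Y$ is a strongly unique predual. The classical example is $Y=L_1$, due to Grothendieck \cite{Gr}. We refer to \cite{Go} for a survey.

Let $M$ be a metric space with base point $0$ and let $V$ be a Banach space. The Lipschitz maps $f\colon M\to V$ with $f(0)=0$ form a Banach space $\Lip(M,V)$, normed by the least Lipschitz constant. The scalar space $\Lip(M)$ is the dual of the Lipschitz-free space $\F(M)$, whose unit ball is the closed convex hull of the molecules $m_{p,q}=(\delta_p-\delta_q)/d(p,q)$. Linearization $f\mapsto\widehat f$ gives $\Lip(M,V)\equiv\Lin(\F(M),V)$; in particular, $\Lip([0,1],V)\equiv\Lin(L_1,V)$. See \cite{W1} for background.

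Weaver asked whether $\F(M)$ is the only predual of $\Lip(M)$. His answer for bounded and for geodesic spaces turned out to rest on a faulty lemma (see the corrected version of \cite{W2}, and \cite{AV}). The problem was recently solved by Aliaga, C\'uth and Vico \cite{ACV}: $\Lip(M)$ has a strongly unique predual for every $M$.

In the vector-valued case, each predual $Z$ of $V$ produces the predual $\F(M)\pt Z$ of $\Lip(M,V)$. It is the closed linear span of the functionals $m\otimes z\colon f\mapsto\langle\widehat f(m),z\rangle$, where $m$ is a molecule and $z\in Z$. Weaver's problem therefore splits into three questions.
\begin{enumerate}
\item[(Q1)] Is every predual of $\Lip(M,V)$ of this form?
\item[(Q2)] If $V$ has a strongly unique predual, does $\Lip(M,V)$ have one?
\item[(Q3)] If $\Lip(M,V)$ is a dual space, is $V$ a dual space?
\end{enumerate}
The earlier results that we know require something more of the spaces or of the predual. Godefroy and Saphar \cite{GS} proved strong uniqueness for $\Lin(E,V)$ when $E$ and $V$ are reflexive. Cambern and Greim \cite{CG} treated reflexive $V$ in a setting which covers $E=L_1$. Gardella and Thiel \cite{GT} showed that the preduals of $\Lin(E,V)$ coming from $V$ are those which respect the right action of $\Lin(E,E)$. To our knowledge, (Q2) and (Q3) were open even for an interval or a square.

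Our purpose is to find, for each of the three questions, the exact class of metric spaces for which the answer is positive for all $V$. The classes are described by the following notion.

\begin{definition}
A point $s\in M$ \emph{separates} $p$ and $q$ if $M\setminus\{s\}$ is the disjoint union of two sets $A\ni p$ and $B\ni q$ such that
\[
d(a,b)=d(a,s)+d(s,b)\qquad\forall\,a\in A,\ b\in B.
\]
A \emph{cut point} is a point which separates some pair. For $p\neq q$, we write $C(p,q)$ for the set consisting of $p$, $q$ and the points which separate them.
\end{definition}

We will see that $C(p,q)$ is isometric to a compact subset of $\R$. The measure of that subset will be called the \emph{length} of $C(p,q)$.

The method comes from the work of Chiclana and Mart\'in on the Bishop--Phelps--Bollob\'as property for Lipschitz maps \cite{CM}. A lower bound on Gromov products makes a molecule strongly exposed. Adding a rank-one map built from the exposing function then confines the computation of the norm to a small slice around that molecule \cite[Theorem 3.3]{CM}; perturbations of this kind go back to Lindenstrauss \cite{Li}. In \cite{CM} the lower bound is assumed for all pairs of points. Here we show that any two points of any complete metric space are joined by a chain all of whose jumps satisfy such a bound. We then use the perturbation to control weak$^*$ limits, for an unknown predual, across the jumps.

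The following standard facts will be used repeatedly.

\begin{remark}\label{facts}
Let $X$ be a Banach space.
\begin{enumerate}[(a)]
\item A closed subspace $Y$ of $X^*$ is a predual if and only if it separates points and $B_X$ is $\sigma(X,Y)$-compact \cite{Di}. A subspace of a predual which separates the points of $X$ is norm dense in it. Two preduals are equal if one contains the other, or if they induce the same topology on $B_X$.
\item Let $Y$ be a predual of $X$ and let $Q\colon X\to V$ map the open unit ball onto the open unit ball. If $B_X\cap\ker Q$ is $\sigma(X,Y)$-closed, then $\{z\in V^*\colon z\circ Q\in Y\}$ is a predual of $V$, by the Krein--\v Smulian theorem.
\item If $X=X_1\oplus_\infty X_2$, the preduals of $X$ are exactly the spaces $Y_1\oplus_1Y_2$, where $Y_i$ is a predual of $X_i$ \cite[Theorem I.1.9]{HWW}.
\item Let $X=\Lip(M,V)$. A change of base point is an isometry which preserves all increments $f(x)-f(y)$, so we may move the base point freely. For a molecule $m$, the map $f\mapsto\widehat f(m)$ has a linear right inverse of norm one. Hence, by (a) and (b), every predual $Z$ of $V$ is recovered as $\{z\in V^*\colon m\otimes z\in\F(M)\pt Z\}$.
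\end{enumerate}
\end{remark}

The paper is arranged as follows. In Section \ref{s2} we show that (Q1) has a positive answer for all $V$ if and only if $M$ has no cut points. Section \ref{s3} deals with arbitrary metric spaces. There we answer (Q2) positively when all the sets $C(p,q)$ have length zero, and we show that for every other $M$ it is equivalent to the case $M=[0,1]$. Positive answers for all $M$ follow when $V$ is separable, when its predual has the Radon--Nikod\'ym property (RNP), and when $V=\Lip(N)$. We also answer (Q3) positively when $M$ is not an $\R$-tree. In Section \ref{s4} we construct counterexamples to (Q2) and (Q3) for $M=[0,1]$, which show that these conditions on $M$ are necessary. The case $V=\R$ of our results is the theorem of \cite{ACV}, where strongly exposed points also appear. We claim no novelty for that case, and our proofs do not depend on it.

\section{Metric spaces without cut points}\label{s2}

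The main result of this section describes all the preduals of $\Lip(M,V)$, with no assumption on $V$.

\begin{theorem}\label{nocut}
Let $M$ be a pointed metric space without cut points and let $V$ be a Banach space. Then $Z\mapsto\F(M)\pt Z$ is a bijection from the set of preduals of $V$ onto the set of preduals of $\Lip(M,V)$.
\end{theorem}

The proof needs some preparation. The \emph{Gromov product} of $a$ and $b$ at $z$ is
\[
(a,b)_z=\tfrac12\bigl(d(a,z)+d(z,b)-d(a,b)\bigr).
\]
A \emph{gap} of a compact set $K\subset\R$ is a bounded component of $\R\setminus K$.

\begin{definition}
Two distinct points $a,b\in M$ form a \emph{Gromov pair} if there is $c>0$ such that $(a,b)_z\geq c\min\{d(a,z),d(b,z)\}$ for all $z\in M$. A \emph{chain} from $p$ to $q$ of length $L$ is a $1$-Lipschitz map $\gamma\colon K\to M$, where $K$ is compact and $\{0,L\}\subset K\subset[0,L]$, such that $\gamma(0)=p$, $\gamma(L)=q$, and $(\gamma(s),\gamma(t))$ is a Gromov pair for every gap $(s,t)$ of $K$.
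\end{definition}

By \cite[Theorem 5.4]{GPR}, $(a,b)$ is a Gromov pair if and only if $m_{a,b}$ is a strongly exposed point of $B_{\F(M)}$. Chains can be concatenated, and restricted to the part between two points of $K$.

The next lemma extends the theorem of Avil\'es and Mart\'inez-Cervantes \cite{AM} that a complete space without Gromov pairs is a length space. The use of Zorn's lemma is as in \cite[Section 2]{GPR}. The final estimate has the same origin as \cite[Proposition 3.8]{CM}: a strictly concave change of distances produces Gromov pairs.

\begin{lemma}\label{chain}
For distinct $p,q\in M$ and $\eps>0$, there is a chain from $p$ to $q$ of length $d(p,q)+\eps d(p,q)^2$.
\end{lemma}

\begin{proof}
Put $\psi(t)=t+\eps t^2$ and $L=\psi(d(p,q))$. Consider the $1$-Lipschitz maps $\gamma\colon K\to M$, with $K$ compact, $\{0,L\}\subset K\subset[0,L]$, $\gamma(0)=p$ and $\gamma(L)=q$, such that
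\begin{equation}\label{budget}
\psi\bigl(d(\gamma(s),\gamma(t))\bigr)\leq t-s\qquad\text{for every gap $(s,t)$ of $K$}.
\end{equation}
There is one with $K=\{0,L\}$. Order these maps by extension. By completeness, the union of a totally ordered family $(\gamma_i\colon K_i\to M)$ extends to a $1$-Lipschitz map on $K=\overline{\bigcup K_i}$. A gap $(s,t)$ of $K$ lies in a gap $(s_i,t_i)$ of each $K_i$, with $s_i\to s$ and $t_i\to t$, so \eqref{budget} passes to the limit. Hence there is a maximal element $\gamma$.

Let $(s,t)$ be a gap of its domain, and put $a=\gamma(s)$ and $b=\gamma(t)$. There are no $r\in(s,t)$ and $z\in M$ with $\psi(d(a,z))\leq r-s$ and $\psi(d(z,b))\leq t-r$, since otherwise we could extend $\gamma$ by $\gamma(r)=z$. Taking $z=a$, we get $\psi(d(a,b))=t-s$, so $a\neq b$. For $z\notin\{a,b\}$, write $\alpha=d(a,z)$, $\beta=d(z,b)$ and $\delta=d(a,b)$. Taking $r=s+\psi(\alpha)$, we get $\psi(\alpha)+\psi(\beta)>\psi(\delta)$. In terms of $\kappa=\alpha+\beta-\delta\geq0$, this gives
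\[
\kappa\bigl(1+\eps(2\delta+\kappa)\bigr)>2\eps\alpha\beta\geq\eps(\delta+\kappa)\min\{\alpha,\beta\}.
\]
As $1+\eps(2\delta+\kappa)\leq(\delta+\kappa)(\delta^{-1}+2\eps)$, we conclude that
\[
(a,b)_z=\frac\kappa2\geq\frac{\eps\delta}{2+4\eps\delta}\min\{\alpha,\beta\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{avoid}
For $p\neq q$, the set $C(p,q)$ is the intersection of the images of all chains from $p$ to $q$. In particular, it is compact.
\end{lemma}

\begin{proof}
Let $s\notin C(p,q)$. Let $A$ consist of $p$ and the points which can be reached from $p$ by a chain omitting $s$. Suppose that $a\in A$, $b\notin\{a,s\}$ and $(a,b)_s>0$. Lemma \ref{chain} gives a chain from $a$ to $b$ of length less than $d(a,s)+d(s,b)$. It omits $s$, so $b\in A$. Thus, if $q$ were not in $A$, the sets $A$ and $M\setminus(A\cup\{s\})$ would show that $s$ separates $p$ and $q$. Hence $q\in A$.

Conversely, let $s$ separate $p$ and $q$ by means of $A$ and $B$, and suppose that a chain $\gamma\colon K\to M$ from $p$ to $q$ omits $s$. The sets $\gamma(K)\cap A$ and $\gamma(K)\cap B$ are at distance at least $2\dist(s,\gamma(K))>0$. So $t_0=\max\gamma^{-1}(A)$ exists and is the left end of a gap $(t_0,t_1)$ with $\gamma(t_1)\in B$. Then $(\gamma(t_0),\gamma(t_1))_s=0$, which is impossible for a Gromov pair.
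\end{proof}

We now bring in an arbitrary predual. Part (a) below is the perturbation argument of \cite[Theorem 3.3]{CM}. The use of a truncated distance function in part (b) is taken from \cite[Section 3]{W2}.

\begin{lemma}\label{local}
Let $Y$ be a predual of $X=\Lip(M,V)$, and let $(f_\alpha)$ be a bounded net which converges to $h$ for $\sigma(X,Y)$.
\begin{enumerate}[(a)]
\item If $(a,b)$ is a Gromov pair, then $\|h(a)-h(b)\|\leq\limsup_\alpha\|f_\alpha(a)-f_\alpha(b)\|$.
\item If all the $f_\alpha$ vanish on $B(a,3r)$, then $h$ is constant on $B(a,r)$.
\item If $\gamma\colon K\to M$ is a chain from $p$ to $q$ and all the $f_\alpha$ vanish on a fixed neighbourhood of $\gamma(K)$, then $h(p)=h(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|f_\alpha\|\leq1$. We will use that the norm of $X$ is $\sigma(X,Y)$-lower semicontinuous.

(a) Let $m=m_{a,b}$, and choose $v\in V$ with $\|v\|=1$ and $\widehat h(m)=\|\widehat h(m)\|v$. Let $u\in\Lip(M)$ strongly expose $m$, with $\|u\|=\widehat u(m)=1$. Given $\eps>0$, take $0<\delta<1$ such that the slice $S=\{\mu\in B_{\F(M)}\colon\widehat u(\mu)>1-\delta\}$ has diameter less than $\eps$. For $\mu\in B_{\F(M)}$, the norm of $\widehat u(\mu)v+\delta\widehat f_\alpha(\mu)$ is at most $1+\delta(\|\widehat f_\alpha(m)\|+\eps)$ if $\mu\in\pm S$, and at most $(1-\delta)+\delta$ otherwise. Therefore
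\[
1+\delta\|\widehat h(m)\|\leq\|uv+\delta h\|\leq1+\delta\bigl(\limsup_\alpha\|\widehat f_\alpha(m)\|+\eps\bigr),
\]
and $\eps$ is arbitrary.

(b) Let $0<d(a,b)<r$, and define $m$ and $v$ as in (a). Put $u=\max\{d(a,b)-d(a,\cdot),0\}$. We claim that $uv+\frac12f_\alpha$ is $1$-Lipschitz. This is clear on pairs of points in $B(a,3r)$ and on pairs at which $u$ vanishes. Any other pair has the form $x\in B(a,r)$, $y\notin B(a,3r)$, and then $|u(x)-u(y)|\leq r\leq\frac12d(x,y)$. This proves the claim. After subtracting the constant $u(0)v$ and passing to the limit, we see that $uv+\frac12h$ is $1$-Lipschitz. Testing on $(a,b)$ gives $1+\frac12\|\widehat h(m)\|\leq1$.

(c) By (b), $h\circ\gamma$ is locally constant on $K$. By (a), it takes equal values at the two ends of each gap. So it extends to a locally constant function on $[0,L]$.
\end{proof}

The following proposition is the key to the positive results of the paper. Here $M$ may have cut points.

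\begin{proposition}\label{key}
Let $Y$ be a predual of $X=\Lip(M,V)$, and let $p\neq q$ be points of $M$ which no point separates. Then
\[
Z_{p,q}=\{z\in V^*\colon m_{p,q}\otimes z\in Y\}
\]
is a predual of $V$.
\end{proposition}

\begin{proof}
Take $p$ as the base point. By Remark \ref{facts}(b) and (d), it is enough to show the following: if $f_\alpha\in B_X$, $f_\alpha(q)=0$ and $f_\alpha\to h$ for $\sigma(X,Y)$, then $h(q)=0$. We may assume that $(f_\alpha)$ is a universal net.

Let $\mathcal A$ be the algebra of real Lipschitz functions on $M$ which are constant outside a bounded set. For $\eta\in\mathcal A$, the net $(\eta f_\alpha)$ is bounded in $X$, so it has a $\sigma(X,Y)$-limit $h_\eta$. The map $\Lambda(\eta)=h_\eta(q)$ is linear, and we have to prove that $\Lambda(1)=0$. By Lemma \ref{local}(c), $\Lambda(\eta)=0$ whenever $\eta$ vanishes on a neighbourhood of the image of a chain from $p$ to $q$. Fix one such chain $\gamma\colon K\to M$.

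\emph{Step 1: if $\eta\in\mathcal A$ vanishes near $p$ and near $q$, then $\Lambda(\eta)=0$.} Every $s\in M$ has a radius $r_s>0$ such that $\Lambda(\xi\eta)=0$ for all $\xi\in\mathcal A$ vanishing outside $B(s,2r_s)$. For $s\in\{p,q\}$, take $r_s$ so small that $\eta$ vanishes on this ball. For any other $s$, Lemma \ref{avoid} gives a chain from $p$ to $q$ omitting $s$, and we take as $r_s$ one third of the distance from $s$ to its image.

Cover $\gamma(K)$ by finitely many balls $B(s_i,r_{s_i})$, $1\leq i\leq n$. Choose $\xi_i\in\mathcal A$ equal to $1$ on the $i$-th ball and to $0$ outside $B(s_i,2r_{s_i})$. Then
\[
\eta=\eta\prod_{i=1}^n(1-\xi_i)+\sum_{i=1}^n\eta\,\xi_i\prod_{j<i}(1-\xi_j).
\]
The first term vanishes on a neighbourhood of $\gamma(K)$, and $\Lambda$ annihilates each of the others by the choice of the radii.

\emph{Step 2: the endpoints.} Let $0<6r<d(p,q)$ and put
\[
\eta=\min\bigl\{1,\max\{0,\,2-r^{-1}\dist(\cdot,\{p,q\})\}\bigr\}.
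\]
By Step 1, $\Lambda(1)=\Lambda(\eta)$. Since $\|f_\alpha(x)\|\leq\dist(x,\{p,q\})$, the maps $\eta f_\alpha$ are $3$-Lipschitz and uniformly bounded by $2r$. Hence $g=h_\eta$ is $3$-Lipschitz and, by Lemma \ref{local}(a), its increment on any Gromov pair has norm at most $4r$.

Let $s$ be the last point of $K$ with $d(\gamma(s),p)\leq3r$, and let $t$ be the first point of $K$ after $s$ with $d(\gamma(t),q)\leq3r$. We claim that $\|g(\gamma(s))-g(\gamma(t))\|\leq8r$. This is clear if $(s,t)$ is a gap. Otherwise, $\gamma$ maps $K\cap(s,t)$ to points at distance greater than $3r$ from $p$ and $q$. Applying Lemma \ref{local}(c) to subchains, we see that $g\circ\gamma$ is constant on $K\cap(s,t)$. Each of $s$ and $t$ either lies in the closure of this set or is joined to it by a single gap, and the claim follows. Consequently,
\[
\|\Lambda(1)\|=\|g(q)-g(p)\|\leq9r+8r+9r.
\]
Letting $r\to0$ finishes the proof.
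\end{proof}

\begin{proof}[Proof of Theorem \ref{nocut}]
The map is injective by Remark \ref{facts}(d). Let $Y$ be a predual of $\Lip(M,V)$. By Proposition \ref{key}, $Z_{p,q}=Z_{q,p}$ is a predual of $V$ for all $p\neq q$.

Take three distinct points $p,q,r$, and $u\in\Lip(M)$ with $u(p)-u(q)=u(p)-u(r)=1$. Let $(v_\alpha)$ be a universal net in $B_V$ and let $h$ be the limit of $(uv_\alpha)$ for the topology induced by $Y$. Then $v_\alpha\to h(p)-h(q)$ for $\sigma(V,Z_{p,q})$, and $v_\alpha\to h(p)-h(r)$ for $\sigma(V,Z_{p,r})$. Moreover, $h(q)=h(r)$, because $Z_{q,r}$ separates the points of $V$. So the two compact topologies agree on $B_V$, and $Z_{p,q}=Z_{p,r}$.

It follows that all the $Z_{p,q}$ are equal to a single predual $Z$. Then $\F(M)\pt Z\subset Y$, and equality holds by Remark \ref{facts}(a).
\end{proof}

Removing a cut point disconnects the space, and a cut point gives equality in a triangle inequality between distinct points. This provides many examples.

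\begin{corollary}
The conclusion of Theorem \ref{nocut} holds for closed convex subsets of Banach spaces which are not contained in a line, for ultrametric spaces, and for H\"older metric spaces $(N,d^\theta)$ with $0<\theta<1$.
\end{corollary}

The hypothesis of the theorem cannot be weakened.

\begin{example}
If $M$ has a cut point, then $\Lip(M,\ell_1)$ has a predual which is not of the form $\F(M)\pt Z$.
\end{example}

\begin{proof}
Take the cut point as the base point, with associated sets $A$ and $B$. Then $\Lip(M,\ell_1)=\Lip(A\cup\{0\},\ell_1)\oplus_\infty\Lip(B\cup\{0\},\ell_1)$. Use the predual $c_0$ of $\ell_1$ in the first summand and the predual $c$ in the second, and apply Remark \ref{facts}(c) and (d).
\end{proof}

\section{Metric spaces with cut points}\label{s3}

We turn to (Q2) and (Q3) for an arbitrary metric space. For the first of them, only two cases occur.

\begin{theorem}\label{main}
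Let $M$ be a pointed metric space and let $Z$ be a Banach space.
\begin{enumerate}[(a)]
\item If every $C(p,q)$ has length zero, then $\Lip(M,Z^*)$ has a strongly unique predual if and only if $Z$ is a strongly unique predual.
\item Otherwise, $\Lip(M,Z^*)$ has a strongly unique predual if and only if $L_1(Z)$ is a strongly unique predual.
\end{enumerate}
\end{theorem}

We will see in Theorem \ref{examples} that the conditions on $Z$ in (a) and (b) are not equivalent. The proof requires a description of $C(p,q)$, in the spirit of Godard's description of the free spaces over subsets of trees \cite{Gd}. Fix $p\neq q$, take $p$ as the base point, and put
\[
D=d(p,q),\qquad\pi(x)=(x,q)_p,\qquad T=\pi(C(p,q)).
\]
The map $\pi\colon M\to[0,D]$ is $1$-Lipschitz.

\begin{lemma}\label{structure}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item The map $\pi$ is an isometry from $C(p,q)$ onto $T$. If $s\in C(p,q)$ and $\pi(x)<\pi(s)<\pi(y)$, then $s$ separates $x$ and $y$.
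\item Let $a_n,b_n\in C(p,q)$ be the points for which the intervals $(\pi(a_n),\pi(b_n))$ are the gaps of $T$. Then no point separates $a_n$ and $b_n$.
\item For every Banach space $V$, there is an isometric identification $\Lip(M,V)=\Lin(L_1(T),V)\oplus_\infty X_2$ whose first coordinate map $R$ satisfies
\begin{equation}\label{sum}
f(q)-f(p)=(Rf)(1_T)+\sum_n\bigl(f(b_n)-f(a_n)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $s\in C(p,q)$ satisfies $d(p,s)+d(s,q)=D$, so $\pi(s)=d(p,s)$. Let $s$ separate $p\in A$ and $q\in B$. Direct substitution gives
\[
\pi(x)=\pi(s)-(p,x)_s\quad(x\in A),\qquad\pi(y)=\pi(s)+(q,y)_s\quad(y\in B).
\]
This proves the second assertion. If $s'\in C(p,q)\cap B$, then $d(p,s')=d(p,s)+d(s,s')$. If $s'\in C(p,q)\cap A$, then $d(s',q)=d(s',s)+d(s,q)$. In both cases $|\pi(s)-\pi(s')|=d(s,s')$, and the first assertion follows.

(b) Suppose that $s$ separates $a_n\in A$ and $b_n\in B$. Then
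\[
d(p,a_n)+d(a_n,s)+d(s,b_n)+d(b_n,q)=D.
\]
Hence $d(p,s)=d(p,a_n)+d(a_n,s)$ and $d(s,q)=d(s,b_n)+d(b_n,q)$. These equalities force $p\in A$ and $q\in B$. So $s\in C(p,q)$ and $\pi(a_n)<\pi(s)<\pi(b_n)$, a contradiction.

(c) Given $f$, transfer $f|_{C(p,q)}$ to $T$ by means of $\pi$ and extend it affinely to the gaps. The resulting map $\widetilde f$ corresponds to the operator from $L_1[0,D]$ to $V$ which sends $1_{[0,t]}$ to $\widetilde f(t)$. Let $Rf$ be the restriction of this operator to $L_1(T)$. Then \eqref{sum} holds, and so does its analogue between any two points of $C(p,q)$. For $S\in\Lin(L_1(T),V)$, define $(ES)(x)=S(1_{T\cap[0,\pi(x)]})$. Both $R$ and $E$ are contractions and $RE$ is the identity. Thus $E$ is an isometry and $P=ER$ is a projection.

Let $\pi(x)\leq\pi(y)$, and put $I=T\cap(\pi(x),\pi(y))$ and $g=f-Pf$. We claim that
\begin{equation}\label{split}
\|Pf(y)-Pf(x)\|\leq\|f\|\,|I|,\qquad\|g(y)-g(x)\|\leq\|f\|\bigl(d(x,y)-|I|\bigr).
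\end{equation}
The first inequality is clear, and so is the second if $I$ is empty. Otherwise, take $s,s'\in C(p,q)$ with $\pi(s)\leq\pi(s')$ both in $I$, and put $I'=T\cap[\pi(s),\pi(s')]$. By (a), $d(x,y)=d(x,s)+d(s,s')+d(s',y)$. By the analogue of \eqref{sum},
\[
\|f(s')-f(s)-(Rf)(1_{I'})\|\leq\|f\|\bigl(d(s,s')-|I'|\bigr).
\]
Hence $\|g(y)-g(x)\|\leq\|f\|\bigl(d(x,y)-|I'|+|I\setminus I'|\bigr)$. Letting $|I'|\to|I|$ proves the claim.

By \eqref{split}, $\max\{\|Pf\|,\|g\|\}\leq\|f\|$. The reverse inequality follows by applying the first estimate to $Pf$ and the second to $g$, in place of $f$, and adding them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=\Lip(M,Z^*)$. If $Z^*$ has two preduals, then so does $X$, by Remark \ref{facts}(d). The case $M=[0,1]$ shows that $Z$ is a strongly unique predual whenever $L_1(Z)$ is. If $|T|>0$ for some pair of points, then $\Lin(L_1(T),Z^*)\equiv L_1(Z)^*$. By Lemma \ref{structure}(c) and Remark \ref{facts}(c), if this space has two preduals, then so does $X$. This proves both ``only if'' parts.

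Conversely, assume the relevant condition on $Z$. In both cases, $Z$ is the only predual of $Z^*$. Let $Y$ be a predual of $X$, let $p\neq q$ and let $z\in Z$. By Lemma \ref{structure}(b) and Proposition \ref{key}, the functionals $f\mapsto\langle f(b_n)-f(a_n),z\rangle$ belong to $Y$. Their norms are summable, so their sum belongs to $Y$.

The functional $f\mapsto\langle(Rf)(1_T),z\rangle$ is zero if $|T|=0$. If $|T|>0$, we are in case (b), so $L_1(T,Z)$ is the only predual of $\Lin(L_1(T),Z^*)$. Then this functional belongs to $Y$ by Remark \ref{facts}(c). Now \eqref{sum} gives $m_{p,q}\otimes z\in Y$. Thus $\F(M)\pt Z\subset Y$, and the two preduals are equal.
\end{proof}

For $Z=\R$, the theorem and Grothendieck's result recover \cite[Theorem 1.1]{ACV}. Iteration gives more.

\begin{corollary}\label{tensor}
For all pointed metric spaces $M_1,\dots,M_n$, the space $\F(M_1)\pt\cdots\pt\F(M_n)$ is a strongly unique predual. In particular, $\Lip(M,\Lip(N))$ has a strongly unique predual for all $M$ and $N$.
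\end{corollary}

\begin{proof}
Let $\mathcal U$ be the class of spaces $Z$ such that $L_1(Z)$ is a strongly unique predual. It contains $\R$, and its members are strongly unique preduals. If $Z\in\mathcal U$, then $L_1(Z)\in\mathcal U$, since $L_1(L_1(Z))\equiv L_1(Z)$. By Theorem \ref{main}, $L_1(\F(M)\pt Z)\equiv\F(M)\pt L_1(Z)$ is a strongly unique predual. That is, $\F(M)\pt Z\in\mathcal U$, and we conclude by induction.
\end{proof}

Here are two more classes of range spaces for which the metric space plays no role.

\begin{proposition}\label{classes}
The space $\Lip(M,Z^*)$ has a strongly unique predual for every $M$ in each of the following cases.
\begin{enumerate}[(a)]
\item $Z$ is the closed linear span of the strongly exposed points of $B_Z$. This holds, for instance, if $Z$ has the RNP.
\item $Z$ is a strongly unique predual and $Z^*$ is separable.
\end{enumerate}
\end{proposition}

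\begin{proof}
(a) Let $Y$ be a predual of $X=\Lip(M,Z^*)$, and let $z$ be strongly exposed by a norm-one $v\in Z^*$. Suppose that $f_\alpha\in B_X$, $z\circ f_\alpha=0$ and $f_\alpha\to h$ for $\sigma(X,Y)$. Given $\eps>0$, take $0<\delta<1$ such that $\{w\in B_Z\colon\langle v,w\rangle>1-\delta\}$ has diameter less than $\eps$. As in Lemma \ref{local}(a), we get $\|uv+\delta f_\alpha\|\leq1+\delta\eps$ for every $u\in B_{\Lip(M)}$, and the same bound holds for $h$. For a molecule $m$, choose $u$ with $\widehat u(m)=1$ to obtain $\langle\widehat h(m),z\rangle\leq\eps$. Hence $z\circ h=0$. By Remark \ref{facts}(b), applied to $f\mapsto z\circ f$, and the scalar case, $m\otimes z\in Y$ for every molecule $m$. So $Y=\F(M)\pt Z$.

(b) By Theorem \ref{main}, we may assume that $M=[0,1]$. Since $V=Z^*$ has the RNP, $X=L_\infty([0,1],V)$ \cite{DU}. Let $Y$ be a predual of $X$. For $y\in Y$ and a measurable set $E$, put $y_E(F)=y(1_EF)$. By Remark \ref{facts}(c), $y_E\in Y$ and $E\mapsto\|y_E\|$ is additive. If the sets $E_n$ decrease to a null set, the functionals $y\in Y$ with $y_{E_n}=0$ for large $n$ separate points, so they are dense in $Y$. Hence $\|y_{E_n}\|\to0$ for every $y\in Y$. By the scalar Radon--Nikod\'ym theorem and the separability of $V$, each $y$ is given by a weak$^*$ Borel function $y(\cdot)$ with values in $V^*$:
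\[
y(F)=\int\langle y(\omega),F(\omega)\rangle\,d\omega,\qquad\|y\|=\int\|y(\omega)\|\,d\omega.
\]

Let $v\neq0$, $0<\theta<1$ and $|E|>0$. Since $Y$ norms $1_Ev$, some $y\in Y$ satisfies $\langle y(\omega),v\rangle>\theta\|v\|\,\|y(\omega)\|$ on a subset of $E$ of positive measure. By exhaustion, there is a sequence $(y_i)$ in $Y$ such that $Y_\omega=\overline{\operatorname{span}}\{y_i(\omega)\}$ is $1$-norming for $V$ whenever $\omega$ lies in a Borel set $\Omega_0$ of full measure. The functionals $(y_i)_E$ separate the points of $X$, so they span a dense subspace of $Y$.

Let $G$ be the Borel set of pairs $(\omega,t)\in\Omega_0\times\R^\N$ such that $|\sum\lambda_it_i|\leq\|\sum\lambda_iy_i(\omega)\|$ for all finitely supported rational sequences $\lambda$. Its section at $\omega$ represents $B_{Y_\omega^*}$. Let $G_0\subset G$ be the image of $\Omega_0\times B_V$ under $(\omega,v)\mapsto(\omega,(\langle y_i(\omega),v\rangle)_i)$. This map is Borel and injective, so $G_0$ is Borel \cite[15.1]{Ke}.

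Suppose that the projection of $G\setminus G_0$ to $\Omega_0$ has positive measure. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a measurable $t(\cdot)$ whose graph lies in $G$ and is outside $G_0$ over a set of positive measure. The rule $(y_i)_E\mapsto\int_Et_i$ defines an element of $B_{Y^*}$, that is, some $F\in B_X$. Then $t_i(\omega)=\langle y_i(\omega),F(\omega)\rangle$ almost everywhere, a contradiction.

So, for almost every $\omega$, $Y_\omega$ is a predual of $V$, and therefore $Y_\omega=Z$. By Pettis' measurability theorem, $y_i\in L_1(Z)$ for all $i$. Hence $Y\subset L_1(Z)$, and equality follows.
\end{proof}

We close the section with (Q3). Recall that $M$ is an \emph{$\R$-tree} if any two of its points are joined by a unique arc, and this arc is isometric to an interval.

\begin{theorem}\label{dual}
Let $M$ be a pointed metric space which is not an $\R$-tree, and let $V$ be a Banach space. Then $\Lip(M,V)$ is a dual space if and only if $V$ is.
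\end{theorem}

\begin{proof}
By Proposition \ref{key}, it is enough to find two points which no point separates. Suppose that there are none. By Lemma \ref{structure}, each $C(p,q)$ is then isometric to an interval with ends $p$ and $q$. The sets $A$ and $B$ associated with a separating point are open, so every arc from $p$ to $q$ contains $C(p,q)$, and hence equals it. Thus $M$ is an $\R$-tree.
\end{proof}

\section{Two counterexamples on the unit interval}\label{s4}

It remains to show that the cases left aside in Section \ref{s3} are true exceptions.

\begin{theorem}\label{examples}
There are Banach spaces $V_1$ and $V_2$, both isomorphic to $\ell_1\oplus\ell_2(\mathfrak c)$, with the following properties.
\begin{enumerate}[(a)]
\item $V_1$ has a strongly unique predual, but $\Lip([0,1],V_1)$ has two different preduals.
\item $V_2$ is not a dual space, but $\Lip([0,1],V_2)$ is a dual space.
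\end{enumerate}
\end{theorem}

We start from a random family of weak$^*$ topologies on $\ell_1$. We then enlarge the space so that certain almost sure limits become compulsory for every predual. The tool for this is the familiar construction of extreme points which are not strongly extreme.

Let $(r_n)$ be independent random signs on $[0,1]$, each with mean zero. Consider the countable sets of symbols
\[
\Delta_1=\{e\}\cup\{a_n\colon n\in\N\},\qquad\Delta_2=\Delta_1\cup\{b_{n,j}\colon n,j\in\N\}.
\]
Let $\Delta$ be either of them, regarded as the unit vector basis of $W=\ell_1(\Delta)$. For $\omega\in[0,1]$, define $J_\omega\colon W\to W$ by
\[
J_\omega e=e,\qquad J_\omega a_n=a_n+r_n(\omega)e,\qquad J_\omega b_{n,j}=b_{n,j}+r_n(\omega)a_n+e.
\]
We have $\|J_\omega-\mathrm{Id}\|\leq2$ and $(J_\omega-\mathrm{Id})^3=0$. So $J_\omega$ and $J_\omega^{-1}$ are uniformly bounded and strongly measurable in $\omega$. Let $\tau_\omega$ be the pullback of $\sigma(W,c_0(\Delta))$ under $J_\omega$. In this topology,
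\begin{equation}\label{limits}
a_n-r_n(\omega)e\xrightarrow[n\to\infty]{}0,\qquad
b_{n,j}\xrightarrow[j\to\infty]{}r_n(\omega)a_n,\qquad
b_{n,j(n)}\xrightarrow[n\to\infty]{}e
\end{equation}
for every function $j\colon\N\to\N$.

In a separable dual space, the norm-closed convex hull of a weak$^*$ compact set is weak$^*$ compact. Indeed, each point of the weak$^*$ closed convex hull is the barycentre of a probability measure on the set, and the barycentre is a Bochner integral. By \eqref{limits}, the set $\Delta\cup(-\Delta)$ is $\tau_\omega$-compact. Hence $B_W$ is $\tau_\omega$-compact.

A \emph{test} is a pair $s=((w_k^s)_k,c_s)$, formed by a sequence in $B_W$ and a point of $B_W$, such that for almost every $\omega$ all the $\tau_\omega$-cluster points of $(w_k^s)_k$ lie in the segment $[-c_s,c_s]$. The exceptional null set may depend on $s$. Given a set $\mathcal S$ of tests, let $H=\ell_2(\mathcal S)$, with unit vectors $g_s$, and put
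\[
A_s=\Bigl\{\pm\bigl(1-\tfrac1k\bigr)g_s\pm w_k^s\colon k\in\N\Bigr\}\cup\bigl(\pm g_s+[-c_s,c_s]\bigr),
\]
where the signs are independent. Let $V$ be $W\oplus H$ with the norm whose unit ball is the closed convex hull of $B_W\cup B_H\cup\bigcup_sA_s$. This is an equivalent norm, since the set is symmetric and is contained in $B_W+B_H$. Up to isomorphism, $V$ is the dual of $Z_0=c_0(\Delta)\oplus H$, and it has the RNP. Therefore $\Lip([0,1],V)\equiv L_\infty([0,1],V)$, and this space is canonically isomorphic to $L_1(Z_0)^*$ \cite{DU}. We extend $J_\omega$ by the identity on $H$, and $\tau_\omega$ by the weak topology of $H$.

\begin{lemma}\label{tests}
The space $V$ has the following properties.
\begin{enumerate}[(a)]
\item If $Z$ is a predual of $V$, $z\in Z$ and $s\in\mathcal S$, then $\limsup_k|z(w_k^s)|\leq|z(c_s)|$.
\item The functionals $F\mapsto\int\langle J_\omega F(\omega),\varphi(\omega)\rangle\,d\omega$, with $\varphi\in L_1(Z_0)$, form a predual $Y$ of $X=L_\infty([0,1],V)$.
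\end{enumerate}
\end{lemma}

\begin{proof}
For a countable set $S\subset\mathcal S$, let $P_S$ be the coordinate projection onto $V_S=W\oplus\ell_2(S)$, and put
\[
A_S=B_W\cup B_{\ell_2(S)}\cup\bigcup_{s\in S}A_s.
\]
The projection $P_S$ maps the generating set of $B_V$ into $A_S$. So $P_S(B_V)=B_V\cap V_S$ is the norm-closed convex hull of $A_S$. We claim that
\begin{equation}\label{compact}
A_S\text{ and }B_V\cap V_S\text{ are $\tau_\omega$-compact for almost every }\omega.
\end{equation}
Take $\omega$ outside the null sets of all the tests in $S$. Then each $A_s$ with $s\in S$ is compact, and so are $B_W$ and $B_{\ell_2(S)}$. If a sequence takes its terms from pairwise different sets $A_s$, its $H$-components tend weakly to zero, so it has a cluster point in $B_W$. As $\tau_\omega$ is metrizable on bounded subsets of $V_S$, the set $A_S$ is compact. So is its norm-closed convex hull, because $V_S$ is separable.

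(a) Let $w$ be a $\sigma(V,Z)$-cluster point of $(w_k^s)_k$. It suffices to show that $w\in[-c_s,c_s]$. Since $B_V$ is $\sigma(V,Z)$-closed, $g_s\pm w\in B_V$. The coordinate functional $g_s^*$ is at most $1$ on $B_V$, so $g_s^*(g_s+w)=1$. Choose a countable $S\ni s$ with $w\in V_S$, and $\omega$ as in \eqref{compact}. Then $g_s+w$ is the barycentre of a probability measure on $A_S$. This measure is concentrated on $A_S\cap\{g_s^*=1\}=g_s+[-c_s,c_s]$, as required.

(b) Pointwise application of $J_\omega$ is an isomorphism of $X$. Hence $Y$ is closed, it separates points, and bounded subsets of $X$ are relatively $\sigma(X,Y)$-compact. We only have to show that $B_X$ is $\sigma(X,Y)$-closed.

Let $F\in X\setminus B_X$. There is a countable $S$ such that $F(\omega)\in V_S$ almost everywhere. Let $(z_i)$ be dense in $c_0(\Delta)\oplus\ell_2(S)$, and put
\[
\beta_i(\omega)=\sup_{v\in B_V}\langle J_\omega v,z_i\rangle=\sup_{v\in B_V\cap V_S}\langle J_\omega v,z_i\rangle.
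\]
These functions are bounded and measurable. By \eqref{compact} and the Hahn--Banach theorem, for almost every $\omega$ with $F(\omega)\notin B_V$ there is $i$ such that $\langle J_\omega F(\omega),z_i\rangle>\beta_i(\omega)$. A single $i$ works on a set $E$ of positive measure. The functional given by $\varphi=1_Ez_i$ is at most $\int_E\beta_i$ on $B_X$, and it is strictly larger at $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
For each increasing sequence of indices $(n_i)$, put
\[
w_k=\frac1k\sum_{i=1}^ka_{n_i},\qquad c=0.
\]
This is a test. Indeed, $w_k\to0$ for $\sigma(W,c_0(\Delta))$, and $J_\omega w_k=w_k+\bigl(\frac1k\sum_{i\leq k}r_{n_i}(\omega)\bigr)e$, so the strong law of large numbers applies. Let $\mathcal S_1$ be the set of these tests. If $\mathcal S\supset\mathcal S_1$ and $z$ belongs to a predual of $V$, then Lemma \ref{tests}(a) shows that every subsequence of $(z(a_n))$ has Ces\`aro limit zero. Hence
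\begin{equation}\label{null}
z(a_n)\longrightarrow0.
\end{equation}

(a) Let $V_1$ be the space obtained from $\Delta=\Delta_1$ and $\mathcal S=\mathcal S_1$. The proof of \eqref{compact} also works with the identity in place of $J_\omega$. So each $B_{V_1}\cap V_S$ is $\sigma(V_1,Z_0)$-compact. Since $B_{V_1}=\bigcap_SP_S^{-1}(B_{V_1}\cap V_S)$, this ball is $\sigma(V_1,Z_0)$-closed, and $Z_0$ is a predual of $V_1$. By \eqref{null} and the reflexivity of $H$, every predual of $V_1$ is contained in $Z_0$, and therefore equals $Z_0$.

On the other hand, $L_\infty([0,1],V_1)$ has the preduals $L_1(Z_0)$ and $Y$. The functions $F_n(\omega)=r_n(\omega)a_n$ tend to $0$ with respect to the first one, by dominated convergence. As $J_\omega F_n(\omega)=F_n(\omega)+e$, they tend to the constant function $e$ with respect to the second one. So the two preduals are different.

(b) Let $\Delta=\Delta_2$, and let $\mathcal S$ consist of $\mathcal S_1$ together with the pairs
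\[
\bigl((b_{n,k})_k,\,a_n\bigr)\quad(n\in\N),\qquad\bigl((\tfrac12(b_{k,j(k)}-e))_k,\,0\bigr)\quad(j\colon\N\to\N).
\]
These are tests by \eqref{limits}. Let $V_2$ be the resulting space. By Lemma \ref{tests}(b), $\Lip([0,1],V_2)$ is a dual space.

Suppose that $V_2$ has a predual, and take $z$ in it with $z(e)=1$. By Lemma \ref{tests}(a) for the first family of pairs, we can choose $j(n)$ with $|z(b_{n,j(n)})|\leq|z(a_n)|+1/n$ for every $n$. Then $z(b_{n,j(n)})\to0$ by \eqref{null}. But the second family gives $z(b_{n,j(n)})\to z(e)=1$, a contradiction.
\end{proof}

We can now state the complete answers to (Q2) and (Q3).

\begin{corollary}
Let $M$ be a pointed metric space.
\begin{enumerate}[(a)]
\item Strong uniqueness of the predual passes from $V$ to $\Lip(M,V)$ for every Banach space $V$ if and only if every $C(p,q)$ has length zero.
\item There is a Banach space $V$ which is not a dual space and for which $\Lip(M,V)$ is a dual space if and only if $M$ is an $\R$-tree.
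\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorems \ref{main} and \ref{examples}(a). For (b), by Theorem \ref{dual} we only need to show that $\Lip(M,V_2)$ is a dual space when $M$ is an $\R$-tree.

Well-order $M$ as $(x_\xi)$, and let $M_\xi$ be the closure of the union of $\{0\}$ and the segments $[0,x_\zeta]$ with $\zeta<\xi$. The subtree $M_{\xi+1}$ is obtained from $M_\xi$ by attaching a possibly trivial segment $I_\xi$ at one point, so
\[
\Lip(M_{\xi+1},V_2)\equiv\Lip(M_\xi,V_2)\oplus_\infty\Lip(I_\xi,V_2).
\]
At a limit stage, Lipschitz maps extend uniquely from the union of the previous subtrees, with the same constant. By transfinite induction, $\Lip(M,V_2)$ is an $\ell_\infty$-sum of copies of $\Lip([0,1],V_2)$, and so it is a dual space.
\end{proof}

The two examples also have consequences which do not mention Lipschitz maps.

\begin{corollary}
There is a strongly unique predual $Z$ such that $L_1(Z)\equiv L_1\pt Z$ is not a strongly unique predual. There is a Banach space $V$ which is not a dual space although $\Lin(L_1,V)\equiv L_\infty([0,1],V)$ is.
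\end{corollary}

By Proposition \ref{classes}(b), the space $V_1$ in Theorem \ref{examples} cannot be separable. We do not know whether its predual can be chosen to be separable.

\end{document}
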